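\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Zero}{\mathsf{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Step}[1]{\smallskip\noindent\underline{\textsf{Step #1}}:}

\begin{document}

\title{A short proof of Gabber's presentation lemma for finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gabber's presentation lemma over any perfect field, and so in particular over finite fields, where it is a theorem of Hogadi and Kulkarni. The proof uses no Bertini theorem, no counting of points and no induction on the dimension. These are replaced by one explicit rational curve in affine space.
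\end{abstract}

\maketitle

\section{Introduction}

Gabber's presentation lemma describes a smooth variety near a closed subset in terms of an affine line over a base of smaller dimension. It is the geometric input for the Gersten resolutions of \cite{chk} and for much of Morel's book \cite{morel}. Gabber proved it over infinite fields (\cite[Lemma 3.1]{gabber}, \cite[3.1]{chk}). The case of finite fields, which he had communicated privately to Morel, was first proved in print by Hogadi and Kulkarni \cite[Theorem 1.1]{hk}.

This note gives a short, self-contained proof of their theorem. The only property of finite fields that we use is that they are perfect.

\begin{theorem}\label{main}
Let $F$ be a perfect field, for example a finite field. Let $X$ be a smooth $F$-variety of pure dimension $d\geq 1$, let $Z\subset X$ be a closed subscheme of dimension less than $d$, and let $p$ be any point of $Z$. Write $\pi:\A^d_F\to\A^{d-1}_F$ for the map that forgets the last coordinate. Then one can find
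\begin{enumerate}
\item[(i)] an open subset $U\subset X$ containing $p$,
\item[(ii)] a morphism $\Phi:U\to\A^d_F$, for which we set $\Psi:=\pi\circ\Phi$,
\item[(iii)] an open subset $V\subset\A^{d-1}_F$ containing $\Psi(p)$, for which we set $Z_V:=Z\cap\Psi^{-1}(V)$,
\end{enumerate}
with the following properties.
\begin{enumerate}
\item The morphism $\Phi$ is \'etale.
\item The morphism $Z_V\to V$ induced by $\Psi$ is finite.
\item The morphism $Z_V\to\A^1_V=\pi^{-1}(V)$ induced by $\Phi$ is a closed immersion.
\end{enumerate}
\end{theorem}

The hypothesis $\dim Z<d$ is implicit in \cite{hk}; near $p$ it is forced by (2).

\begin{remark}\label{shrink}
Open sets are stable under generization, so a solution for a closed point in the closure of $p$ is also a solution for $p$. We therefore take $p$ to be closed. We may then replace $X$ by any open neighbourhood of $p$. In this way we arrange that $X$ is affine and that every irreducible component of $Z$ contains $p$.
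\end{remark}

\begin{remark}
As in \cite[Remark 1.3]{hk}, the further property $\Phi^{-1}\Phi(Z_V)=Z_V$ is obtained by shrinking $U$. First replace $U$ by $\Psi^{-1}(V)$. Then $\Phi^{-1}\Phi(Z_V)$ is closed in $U$ and \'etale over $\Phi(Z_V)$, and $Z_V$ is open in it, being the image of a section. Now delete $\Phi^{-1}\Phi(Z_V)\setminus Z_V$ from $U$.
\end{remark}

The difficulty over a finite field is that (3) requires the entire fibre $Z\cap\Psi^{-1}\Psi(p)$ to embed in an affine line, which has only finitely many points of each degree. Hogadi and Kulkarni reduce to open subsets of $\A^d_F$, and then by induction to $d=2$. There they control the degrees of the points in the fibre by means of Poonen's sieve \cite{poonen} and the Lang--Weil estimates. We know of no later simplification of this proof, and recent papers quote \cite{hk} for the finite field case (see \cite[Theorem 2.1]{bk} and \cite[\S1.1]{belfiori}). Related presentation lemmas for the Grothendieck--Serre conjecture use Bertini theorems over finite fields \cite{ces}, or follow Panin in passing to an \'etale cover to make room for the embedding (see \cite{gp}).

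We choose $\Psi$ so that the fibre lies on an open subset of an affine line by construction. Section \ref{sec:line} attaches to a map $X\to\A^d_F$ a closed set of bad points in $\A^d_F$, and reduces the theorem to keeping this set away from one line. Section \ref{sec:cylinder} gives a first map $\varphi$, whose bad set misses $\varphi(p)$ and lies in a cylinder. In Section \ref{sec:curve} we write down a rational curve through $\varphi(p)$ that avoids this bad set. Its $d-1$ equations, pulled back to $X$, are the coordinates of $\Psi$.

The new step is Section \ref{sec:curve}. It replaces the induction and the counting argument of \cite[\S\S3--4]{hk}. The preparatory steps are variants of known arguments, and we prove them in full. Lemma \ref{trick} is a one-variable form of Nagata's trick for Noether normalization \cite[I.1]{mum}. Adding high powers to gain finiteness without losing \'etaleness is a device used in \cite{kedlaya}, \cite{achinger} and \cite{hk}. The use of Nakayama's lemma in Section \ref{sec:line} comes from \cite[3.5.1]{chk}, and Section \ref{sec:cylinder} is modelled on \cite[Lemma 2.4]{hk}. Besides basic commutative algebra, we quote only the Noether normalization lemma and the Jacobian criterion.

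\section{Reduction to a line in $\A^d_F$}\label{sec:line}

Here we establish a criterion, Lemma \ref{criterion}, for a map $X\to\A^d_F$ to be as in Theorem \ref{main}.

\begin{notation}
The assumptions of Remark \ref{shrink} are in force from now on.
\begin{enumerate}
\item We write $X=\Spec A$ and $Z=\Spec\overline{A}$, and $\m\subset A$ is the maximal ideal of $p$.
\item The residue field of a point $w$ is $F(w)$, and $f(w)\in F(w)$ is the value at $w$ of a function $f$. The common zero locus of polynomials $f_1,\dots,f_n$ is $\Zero(f_1,\dots,f_n)$.
\item We identify a tuple $(f_1,\dots,f_n)$ of elements of $A$ with a map $X\to\A^n_F$. It is \emph{finite on $Z$} if $\overline{A}$ is a finite module over $F[f_1,\dots,f_n]$. This property persists if we reorder or enlarge the tuple.
\end{enumerate}
\end{notation}

The next lemma lets us change one coordinate of a finite map while leaving the others alone.

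\begin{lemma}\label{trick}
Let $(f_1,\dots,f_n,y)$ be finite on $Z$, where $n\geq0$. Let $u\in A$, and let $P\in F[Y]$ be monic and non-constant. Then $(f_1,\dots,f_n,\,u-P(y)^N)$ is finite on $Z$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
We compute in $\overline{A}$. Let $R\subset\overline{A}$ be the $F$-subalgebra generated by the $f_i$. Since $u$ is integral over $R[y]$, there are $m\geq1$ and $c_1,\dots,c_m\in R[Y]$ with
$$u^m+c_1(y)u^{m-1}+\dots+c_m(y)=0.$$
Let $N\geq 1$ exceed the degrees of all the $c_i$, and put $s:=u-P(y)^N$. Then $y$ is a root of
$$(s+P^N)^m+c_1\,(s+P^N)^{m-1}+\dots+c_m\ \in\ R[s][Y].$$
The first summand is monic in $Y$ of degree $mN\deg P$, and the others have smaller degree. Hence $R[s,y]$ is finite over $R[s]$. As $\overline{A}$ is finite over $R[s,y]$, it is finite over $R[s]$.
\end{proof}

\begin{definition}
Let $\varphi:X\to\A^d_F$ be finite on $Z$. For a point $w\in\A^d_F$, let $Z_w$ be the scheme-theoretic fibre of $\varphi_{|Z}$ over $w$. We call $w$ \emph{good} for $\varphi$ if
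\begin{enumerate}
\item[(a)] $\varphi$ is \'etale at every point of $Z_w$, and
\item[(b)] $Z_w$ is empty, or $Z_w\to\Spec F(w)$ is an isomorphism.
\end{enumerate}
The remaining points form the \emph{bad set} $B(\varphi)$. Note that $B(\varphi)\subset\varphi(Z)$.
\end{definition}

\begin{lemma}\label{closed}
The set $B(\varphi)$ is closed. If $W\subset\A^d_F$ is an open set disjoint from it, then $Z\cap\varphi^{-1}(W)\to W$ is a closed immersion.
\end{lemma}

\begin{proof}
Let $D\subset X$ be the closed set where $\varphi$ is not \'etale. Condition (a) fails exactly on $\varphi(Z\cap D)$, which is closed because $\varphi_{|Z}$ is finite. Let $C$ be the cokernel of $\varphi^*:\mathcal{O}(\A^d_F)\to\overline{A}$. It is a finite $\mathcal{O}(\A^d_F)$-module, and (b) says that $C\otimes F(w)=0$. By Nakayama's lemma, (b) fails exactly on the closed set $\Supp C$. Thus $B(\varphi)=\varphi(Z\cap D)\cup\Supp C$ is closed. The second assertion holds because $C$ vanishes on $W$.
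\end{proof}

\begin{lemma}\label{criterion}
Let $\Phi:X\to\A^d_F$ be a map such that $\Psi=\pi\circ\Phi$ is finite on $Z$. Suppose that every point of the line $\pi^{-1}(\Psi(p))$ is good for $\Phi$. Then there are $U$ and $V$ such that $U,\Phi_{|U},V$ satisfy Theorem \ref{main}.
\end{lemma}

\begin{proof}
Put $B:=B(\Phi)$. Since $B\subset\Phi(Z)$, we have $\pi(B)=\Psi(Z\cap\Phi^{-1}(B))$. This set is closed, by Lemma \ref{closed} and the finiteness of $\Psi_{|Z}$. Let $V$ be its complement. Then $\Psi(p)\in V$, and all points of $\A^1_V$ are good.

Let $U\subset X$ be the open set where $\Phi$ is \'etale. By (a), it contains $Z\cap\Psi^{-1}(V)$. So $p\in U$, and $Z_V$ is the same whether it is formed in $U$ or in $X$. Now (1) holds by the choice of $U$, (2) holds because $\Psi_{|Z}$ is finite, and (3) is Lemma \ref{closed} with $W=\A^1_V$.
\end{proof}

\section{Reduction to a bad set lying in a cylinder}\label{sec:cylinder}

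In this section we construct a first map $\varphi$, for which the single point $\varphi(p)$ is known to be good (Lemma \ref{first}). Put $\Omega(p):=\Omega_{A/F}\otimes_AF(p)$, a vector space of dimension $d$ over $F(p)$. The Jacobian criterion \cite[17.11.2]{ega} states that $(\varphi_1,\dots,\varphi_d):X\to\A^d_F$ is \'etale at $p$ if and only if $\dd\varphi_1,\dots,\dd\varphi_d$ form a basis of $\Omega(p)$.

\begin{definition}
A \emph{chart} is a map $\varphi=(\varphi_1,\dots,\varphi_d):X\to\A^d_F$, \'etale at $p$, such that $\varphi_1,\dots,\varphi_{d-1}$ vanish at $p$ and $\varphi_d(p)$ generates $F(p)$ over $F$.
\end{definition}

\begin{lemma}\label{chart}
Charts exist, and adding elements of $\m^2$ to the coordinates of a chart gives another chart. If a chart $\varphi$ is finite on $Z$ and $p$ is the only point of $Z$ over $\varphi(p)$, then $\varphi(p)$ is good.
\end{lemma}

\begin{proof}
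As $F$ is perfect, the finite extension $F(p)/F$ is separable. So it has a primitive element, and $\Omega_{F(p)/F}=0$. The exact sequence
$$\m/\m^2\xrightarrow{\ \dd\ }\Omega(p)\longrightarrow\Omega_{F(p)/F}=0$$
shows that we can prescribe independently the value in $F(p)$ and the differential in $\Omega(p)$ of an element of $A$. Neither changes when we add an element of $\m^2$. By the Jacobian criterion, this proves the first sentence.

For the second, let $w=\varphi(p)$. Since $\varphi$ is \'etale at $p$, the local ring of the fibre $\varphi^{-1}(w)$ at $p$ is the field $F(p)$. The closed subscheme $Z_w$ of this fibre has $p$ as its only point, so $Z_w=\Spec F(p)$. Finally $F(w)=F(p)$, because $F(w)$ contains $\varphi_d(p)$.
\end{proof}

For $d\geq2$ we name the coordinates of $\A^d_F$, in order, $X_1,\dots,X_{d-2},T,Y$. If $d=2$, the lists indexed by $1,\dots,d-2$ are empty.

\begin{lemma}\label{first}
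Let $d\geq2$. There is a chart $\varphi=(x_1,\dots,x_{d-2},t,y)$ such that
\begin{enumerate}
\item $(x_1,\dots,x_{d-2},y)$ is finite on $Z$;
\item $\varphi(p)\notin B(\varphi)$;
\item $B(\varphi)\subset\Zero(g)$ for some nonzero $g\in F[X_1,\dots,X_{d-2},Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any chart $\varphi=(x_1,\dots,x_{d-2},t,y)$, and write $\rho$ for the tuple $(x_1,\dots,x_{d-2},y)$, with entries $\rho_1,\dots,\rho_{d-1}$.

\Step{1} By Noether normalization \cite[I.1]{mum}, an affine scheme of finite type and dimension at most $d-1$ over any field has a finite map to $\A^{d-1}$. So some tuple $(z_1,\dots,z_{d-1})$ is finite on $Z$. Let $P_i$ be the minimal polynomial of $z_i(p)$ over $F$. For $i=1,\dots,d-1$ in turn, use Lemma \ref{trick} to replace $z_i$ by
$$\rho_i-P_i(z_i)^{N_i},\qquad\text{with } N_i\geq2 \text{ large}.$$
The resulting tuple is finite on $Z$ and congruent to $\rho$ modulo $\m^2$. By Lemma \ref{chart} we may take it as our new $\rho$. This gives (1).

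\Step{2} The fibre of $\rho_{|Z}$ through $p$ consists of $p$ and finitely many other closed points. By the Chinese remainder theorem, we can add an element of $\m^2$ to $t$ so that $t$ has value $1$ at each of these other points. As $t(p)=0$, the only point of $Z$ over $\varphi(p)$ is now $p$. Lemma \ref{chart} gives (2).

\Step{3} The closed set $Z':=Z\cap\varphi^{-1}(B(\varphi))$ does not contain $p$. By Remark \ref{shrink} it contains no irreducible component of $Z$, so $\dim Z'\leq d-2$. Hence $\rho(Z')$ is not dense in $\A^{d-1}_F$, and some nonzero $g\in F[X_1,\dots,X_{d-2},Y]$ vanishes on it. Since $B(\varphi)=\varphi(Z')$, we obtain (3).
\end{proof}

\section{A rational curve in $\A^d_F$}\label{sec:curve}

It remains to pass from one good point to a whole line of good points. We first find a curve of good points, and then straighten it.

\begin{lemma}\label{curve}
Let $d\geq2$, let $P\in F[Y]$ be monic and irreducible, and let $q$ be the closed point $\Zero(X_1,\dots,X_{d-2},T,P)$ of $\A^d_F$. Let $g\in F[X_1,\dots,X_{d-2},Y]$ be nonzero. Then there are $a_1,\dots,a_{d-2},Q\in F[Y]$ such that, for every $N\geq1$, the curve
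$$\Gamma_N:=\Zero\big(X_1-a_1,\ \dots,\ X_{d-2}-a_{d-2},\ QT-P^N\big)\subset\A^d_F$$
contains $q$, is disjoint from $\Zero(Q)$, and meets $\Zero(g)$ in no point other than $q$.
\end{lemma}

\begin{proof}
Regard $g$ as a nonzero polynomial in the $X_i$ over the domain $F[Y]$. The ideal $(P)$ is an infinite subset of this domain, so there are $a_1,\dots,a_{d-2}\in(P)$ at which $g$ does not vanish. Define $Q$ by
$$g(a_1,\dots,a_{d-2},Y)=P^eQ,\qquad e\geq0,\quad P\nmid Q.$$
The equations of $\Gamma_N$ lie in the ideal of $q$, so $q\in\Gamma_N$.

Let $w\in\Gamma_N$. If $Q(w)=0$, the last equation gives $P(w)=0$. This is impossible since $P$ and $Q$ are coprime, so $Q(w)\neq0$. Now suppose that $g(w)=0$. The first $d-2$ equations give $g(w)=P(w)^eQ(w)$, and hence $P(w)=0$. It follows that $X_i(w)=a_i(w)=0$ for all $i$, and that $T(w)=P(w)^N/Q(w)=0$. Thus $w=q$.
\end{proof}

The polynomials $a_i$ and $Q$ do not depend on $N$. We are therefore still free to choose $N$ so as to obtain finiteness.

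\begin{proof}[Proof of Theorem \ref{main}]
If $d=1$, then $p$ is the only point of $Z$, by Remark \ref{shrink}. So $Z$ is finite over $\A^0_F$, and any chart has empty bad set by Lemma \ref{chart}. We conclude by Lemma \ref{criterion}.

Let $d\geq2$. Take $\varphi=(x_1,\dots,x_{d-2},t,y)$ and $g$ from Lemma \ref{first}. Apply Lemma \ref{curve} to $g$ and the minimal polynomial $P$ of $y(p)$, so that $q=\varphi(p)$. By Lemma \ref{first}(2) and (3), every point of $\Gamma_N$ is good for $\varphi$. Define
$$\theta:=\big(X_1-a_1,\ \dots,\ X_{d-2}-a_{d-2},\ QT-P^N,\ Y\big):\A^d_F\longrightarrow\A^d_F$$
and $\Phi:=\theta\circ\varphi$. Then
$$\Psi=\big(x_1-a_1(y),\ \dots,\ x_{d-2}-a_{d-2}(y),\ Q(y)\,t-P(y)^N\big).$$
We check the two hypotheses of Lemma \ref{criterion}.

\Step{1} The elements $x_1-a_1(y),\dots,x_{d-2}-a_{d-2}(y),y$ generate the same $F$-algebra as $x_1,\dots,x_{d-2},y$. So they form a tuple that is finite on $Z$. By Lemma \ref{trick} with $u=Q(y)\,t$, we can fix $N\geq1$ such that $\Psi$ is finite on $Z$.

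\Step{2} Let $L:=\pi^{-1}(0)$, so that $\theta^{-1}(L)=\Gamma_N$. As $\varphi(p)\in\Gamma_N$, we have $\Psi(p)=0$. We must show that every $w\in L$ is good for $\Phi$. Put $G:=\A^d_F\setminus\Zero(Q)$. Since $\theta$ preserves $Y$, we have $\theta^{-1}(G)=G$. Moreover $\theta$ restricts to an automorphism of $G$, with inverse
$$\big(X_1+a_1,\ \dots,\ X_{d-2}+a_{d-2},\ (T+P^N)/Q,\ Y\big).$$
If $w\notin G$, then $\theta^{-1}(w)\subset\Gamma_N\cap\Zero(Q)=\emptyset$. The fibre of $\Phi$ over $w$ is then empty, so $w$ is good. If $w\in G$, then the point $\theta^{-1}(w)$ lies on $\Gamma_N$ and so is good for $\varphi$. Over $G$, the maps $\Phi$ and $\varphi$ differ by the automorphism $\theta_{|G}$. Hence $w$ is good for $\Phi$.

\smallskip
Lemma \ref{criterion} now provides $U$ and $V$.
\end{proof}

\begin{remark}
The map $\theta$ is a birational transformation of the classical de Jonqui\`eres type, and $\Gamma_N$ is the graph of $Y\mapsto(a_1,\dots,a_{d-2},P^N/Q)$. The denominator $Q$ is what makes the size of $F$ irrelevant. For instance, if $F$ is finite and $d=2$, the bad set may contain every rational point of a line $Y=c$ with $c\in F$. The graph of any polynomial then meets the bad set, whereas $\Gamma_N$ avoids it by having a pole at $c$.
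\end{remark}

\end{document}
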